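\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\HS}{\mathscr H}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nbar}{\overline{\N}}
\newcommand{\Err}{\mathrm O}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Generalised norm resolvent convergence]
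{Generalised norm resolvent convergence: a short proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Post and Zimmer proved that Weidmann's generalised norm resolvent
  convergence is equivalent to convergence based on quasi-unitary
  equivalence.  We give a short proof which needs only the projection
  theorem: each Hilbert space is reflected in the graph of its
  identification operator.  The proof also shows that the two
  convergence speeds always agree up to a factor $3$, whereas the
  original argument loses a square root in general.
\end{abstract}

\maketitle

\section{Main results}
\label{sec:intro}

\subsection{Introduction}

When a domain is perturbed, shrunk to a graph or discretised, its
Laplacian changes together with the Hilbert space in which it acts.
There are two established ways to give a meaning to norm resolvent
convergence in this situation.  Weidmann~\cite[Sec.~9.3]{W00} places
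all spaces inside a single one and subtracts the resolvents there.
Post~\cite{P06,P12} keeps the spaces apart and links them by operators
which are almost unitary and almost intertwine the resolvents.

Post and Zimmer~\cite[Thm.~1.7]{PZ22} showed that the two concepts are
equivalent.  The substantial direction is the passage from Post's
concept to Weidmann's, where the embeddings have to be constructed.
We obtain this direction from one operator identity, see
\eqref{eq:key} below.

Throughout, $A_n$ is a self-adjoint operator, bounded or not, in a
Hilbert space $\HS_n$, for $n\in\Nbar:=\N\cup\{\infty\}$.  Given a
point $z_0$ in the resolvent set of every $A_n$, we write
$R_n:=(A_n-z_0)^{-1}$.  By $(\delta_n)_{n\in\N}$ we denote a sequence
of non-negative numbers tending to $0$.  Both definitions below are
those of~\cite{PZ22}.

\subsection{Convergence in the sense of Weidmann}

\begin{definition}[Weidmann's convergence]
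  \label{def:weid}
  The sequence $(A_n)_n$ \emph{Weidmann-converges} to $A_\infty$ with
  \emph{speed} $(\delta_n)_n$ if, for some $z_0$, there are a Hilbert
  space $\HS$ (a \emph{parent space}) and isometries
  $\iota_n\colon\HS_n\to\HS$ ($n\in\Nbar$) such that
  \begin{equation*}
    D_n:=\iota_nR_n\iota_n^*-\iota_\infty R_\infty\iota_\infty^*
    \qquad\text{satisfies}\qquad
    \norm{D_n}\le\delta_n\quad(n\in\N).
  \end{equation*}
\end{definition}

We write $P_n:=\iota_n\iota_n^*$ for the orthogonal projection onto
$\iota_n(\HS_n)$, and $P_n^\perp:=\id-P_n$.

\subsection{Convergence based on quasi-unitary equivalence}

\begin{definition}[QUE-convergence]
  \label{def:que}
  The sequence $(A_n)_n$ \emph{QUE-converges} to $A_\infty$ with
  \emph{speed} $(\delta_n)_n$ if, for some $z_0$, there are bounded
  \emph{identification operators} $J_n\colon\HS_n\to\HS_\infty$
  ($n\in\N$) such that
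  \begin{subequations}
    \begin{gather}
      \label{eq:que1}
      \norm{J_n}\le 1+\delta_n,\\
      \label{eq:que2}
      \norm{(\id-J_n^*J_n)R_n}\le\delta_n,\qquad
      \norm{(\id-J_nJ_n^*)R_\infty}\le\delta_n,\\
      \label{eq:que3}
      \norm{J_nR_n-R_\infty J_n}\le\delta_n,
    \end{gather}
  \end{subequations}
  and such that \eqref{eq:que2}--\eqref{eq:que3} also hold with
  $R_n^*,R_\infty^*$ in place of $R_n,R_\infty$.  (For real $z_0$ the
  last requirement adds nothing.)
\end{definition}

\subsection{Main result and structure of the paper}

\begin{theorem}[main theorem]
  \label{thm:main}
  The sequence $(A_n)_n$ Weidmann-converges to $A_\infty$ if and only
  if it QUE-converges to $A_\infty$.  More precisely, with the same
  point $z_0$ on both sides:
  \begin{enumerate}
  \item\label{main.a} Weidmann's convergence with speed $(\delta_n)_n$
    implies QUE-convergence with speed $(\delta_n)_n$.
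  \item\label{main.b} QUE-convergence with speed $(\delta_n)_n$
    implies Weidmann's convergence with speed $(3\delta_n)_n$.
  \end{enumerate}
\end{theorem}

The equivalence and part~\eqref{main.a} are due to Post and Zimmer.
In part~\eqref{main.b} they obtain the speed $\Err(\delta_n^{1/2})$ in
general~\cite[Thm.~3.20]{PZ22}, and $3\delta_n$ if the $J_n$ are
partial isometries~\cite[Cor.~2.17]{PZ22}.

The idea of our proof is as follows.  If $J\colon\HS_1\to\HS_2$ is
unitary, then the reflection of $\HS_1\oplus\HS_2$ in the graph of $J$
interchanges $(f,0)$ and $(0,Jf)$.  For an arbitrary bounded $J$ this
reflection is still unitary.  It differs from $J$ on $\HS_1$, and from
$J^*$ on $\HS_2$, by terms which are controlled directly
by~\eqref{eq:que2}.

Section~\ref{sec:proof} contains the complete proof of
Theorem~\ref{thm:main}.  Section~\ref{sec:parent} describes the
resulting isometries, and Section~\ref{sec:examples} gives examples;
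neither is needed for the proof.

\subsection{Comments on existing literature}

The proof of part~\eqref{main.b} in~\cite{PZ22} looks for isometries
which \emph{factorise} the identification operators, i.e.,
$J_n=\iota_\infty^*\iota_n$.  This is possible only for contractions.
Hence $J_n$ is first rescaled and the QUE-estimates are proved again
for the rescaled operator.  The isometries are then built from the
defect operators $(\id-J_n^*J_n)^{1/2}$ of dilation
theory~\cite[Sec.~I.3]{SFBK10}.  Finally, $D_n$ is cut into three
blocks, two of which are estimated by the $C^*$-identity and a uniform
bound on $\norm{R_n}$.

We give up the factorisation.  The rescaling, the operator square
roots and the resolvent bound then become unnecessary, and the speed
is preserved.  Example~\ref{ex:scalar} shows that the factorisation
itself forces the loss of speed.  From~\cite{PZ22} we keep the direct
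sum of all spaces as parent space, the idea of splitting $D_n$ into
three terms, and the short proof of part~\eqref{main.a}.

In their later article~\cite[Sec.~1.1]{PZ24}, Post and Zimmer obtain a
linear comparison, with constant $\sqrt3$, after changing the
definition.  There $J_n$ has to be a contraction, and the first norm
in~\eqref{eq:que2} is replaced by
$\norm{R_n^*(\id-J_n^*J_n)R_n}^{1/2}$, and likewise the second.  For a
given $J_n$ this is a stronger requirement: in Example~\ref{ex:scalar}
the new quantity is $\delta_n^{1/2}$ instead of $\delta_n$.  Teschl,
Wang, Xie and Zhou~\cite{TWXZ26} simplify the general theory in a more
restrictive setting, in which $\id-J_n^*J_n$ and $\id-J_nJ_n^*$ tend
to $0$ in norm without any resolvent factor.

Our tool is classical.  The description of the orthogonal complement
of a graph goes back to von Neumann~\cite{vN32}, and the projection
onto a graph is Stone's characteristic matrix~\cite{S51}.  Reflections
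interchanging two subspaces, and the use of graphs to describe pairs
of subspaces, appear in the work of Davis~\cite{D58} and
Halmos~\cite{H69}.  We have not found the application to quasi-unitary
equivalence in the literature.

\section{Relation of the two concepts}
\label{sec:proof}

\subsection{The reflection in a graph}

Let $\HS_1$ and $\HS_2$ be mutually orthogonal closed subspaces of a
Hilbert space $\HS$, and let $J\colon\HS_1\to\HS_2$ be bounded.  Let
$\Pi$ be the orthogonal projection of $\HS$ onto the graph
$\{f+Jf\mid f\in\HS_1\}$, which is closed, and let
$\Pi^\perp:=\id-\Pi$.  The \emph{reflection in the graph of $J$} is
the self-adjoint unitary operator
\begin{equation*}
  V:=\Pi-\Pi^\perp .
\end{equation*}

\begin{lemma}[the reflection is close to $J$ and $J^*$]
  \label{lem:refl}
  For $f\in\HS_1$ and $g\in\HS_2$ we have
  \begin{equation}
    \label{eq:refl}
    Vf=Jf+\Pi(f-J^*Jf)
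    \qquad\text{and}\qquad
    Vg=J^*g-\Pi^\perp(g-JJ^*g).
  \end{equation}
\end{lemma}

\begin{proof}
  The vector $f+Jf$ lies in the graph.  The vector $g-J^*g$ is
  orthogonal to the graph, because
  $\iprod{g-J^*g}{f+Jf}=\iprod g{Jf}-\iprod{J^*g}f=0$ for all
  $f\in\HS_1$.  Hence $\Pi^\perp f=-\Pi^\perp Jf$ and
  $\Pi g=\Pi J^*g$.  Applying these rules to $f$ and $g$, and then to
  $Jf\in\HS_2$ and $J^*g\in\HS_1$, we get
  \begin{align*}
    Vf&=\Pi f+\Pi^\perp Jf=Jf+\Pi(f-Jf)=Jf+\Pi(f-J^*Jf),\\
    Vg&=\Pi J^*g-\Pi^\perp g=J^*g-\Pi^\perp(g+J^*g)
        =J^*g-\Pi^\perp(g-JJ^*g).\qedhere
  \end{align*}
\end{proof}

\subsection{From Weidmann's convergence to QUE-convergence}

For completeness we include the argument of~\cite[Thm.~2.6]{PZ22}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~\eqref{main.a}]
  Put $J_n:=\iota_\infty^*\iota_n$, so that $\norm{J_n}\le1$.  Since
  $\iota_k^*\iota_k=\id$ and $P_k^\perp\iota_k=0$ for $k\in\Nbar$, we
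  have
  \begin{align*}
    (\id-J_n^*J_n)R_n&=\iota_n^*P_\infty^\perp D_n\iota_n,\\
    (\id-J_nJ_n^*)R_\infty&=-\iota_\infty^*P_n^\perp D_n\iota_\infty,\\
    J_nR_n-R_\infty J_n&=\iota_\infty^*D_n\iota_n.
  \end{align*}
  Each right hand side has norm at most $\norm{D_n}\le\delta_n$.  The
  same identities hold with $R_n^*$, $R_\infty^*$ and $D_n^*$, and
  $\norm{D_n^*}=\norm{D_n}$.
\end{proof}

\subsection{From QUE-convergence to Weidmann's convergence}
\label{ssec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\eqref{main.b}]
  Regard all $\HS_n$ as subspaces of
  $\HS:=\bigoplus_{n\in\Nbar}\HS_n$, and extend $R_n$, $R_\infty$ and
  $J_n$ by zero to operators on $\HS$.  This respects norms, products
  and adjoints.  Let $V_n=\Pi_n-\Pi_n^\perp$ be the reflection of
  $\HS$ in the graph of $J_n\colon\HS_n\to\HS_\infty$, and define
  isometries by
  \begin{equation}
    \label{eq:iota}
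    \iota_nf:=V_nf\quad(f\in\HS_n,\ n\in\N),
    \qquad
    \iota_\infty g:=g\quad(g\in\HS_\infty).
  \end{equation}
  Then $D_n=V_nR_nV_n-R_\infty$, and so $D_nV_n=V_nR_n-R_\infty V_n$.
  As $R_n$ maps into $\HS_n$ and $R_\infty^*$ maps into $\HS_\infty$,
  Lemma~\ref{lem:refl} gives
  \begin{align*}
    V_nR_n&=J_nR_n+\Pi_n(\id-J_n^*J_n)R_n,\\
    V_nR_\infty^*&=J_n^*R_\infty^*-\Pi_n^\perp(\id-J_nJ_n^*)R_\infty^*.
  \end{align*}
  Subtracting the adjoint of the second line from the first yields
  \begin{equation}
    \label{eq:key}
    D_nV_n=\Pi_n(\id-J_n^*J_n)R_n
    +(J_nR_n-R_\infty J_n)
    +\bigl(\Pi_n^\perp(\id-J_nJ_n^*)R_\infty^*\bigr)^*.
  \end{equation}
  By Definition~\ref{def:que}, each of the three terms has norm at
  most $\delta_n$.  Since $V_n$ is unitary, $\norm{D_n}\le3\delta_n$.
\end{proof}

\begin{remarks}[on the proof]
  \indent
  \begin{enumerate}
  \item The norm bound~\eqref{eq:que1} was not used in
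    part~\eqref{main.b}.
  \item The proof works for arbitrary bounded operators $R_n$.  Hence
    Theorem~\ref{thm:main} also covers closed non-self-adjoint
    operators $A_n$, as in~\cite[Rem.~1.10]{PZ22}.
  \item If $J_n$ is an isometry or a co-isometry, then the first or
    the last term in~\eqref{eq:key} vanishes.  This gives the speed
    $2\delta_n$ of~\cite[Cor.~2.18--2.19]{PZ22}.  We do not claim that
    the constant $3$ is optimal in general.
  \end{enumerate}
\end{remarks}

\section{Further properties of the parent space}
\label{sec:parent}

In this section we assume QUE-convergence, and $\iota_n$ denotes the
isometry~\eqref{eq:iota}.  We first compare it with the isometry
$f\mapsto J_nf+(\id-J_n^*J_n)^{1/2}f$ of~\cite[Def.~3.5]{PZ22}.

\begin{proposition}[explicit form of the isometries]
  On $\HS_n$ we have
  \begin{equation}
    \label{eq:explicit}
    \iota_n=\bigl(2J_n+(\id-J_n^*J_n)\bigr)(\id+J_n^*J_n)^{-1},
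    \qquad
    \iota_\infty^*\iota_n=2J_n(\id+J_n^*J_n)^{-1}.
  \end{equation}
  In particular, $\iota_\infty^*\iota_n=J_n$ if and only if $J_n$ is a
  partial isometry, and in this case $\iota_n$ is the isometry
  of~\cite{PZ22}.
\end{proposition}

\begin{proof}
  For $f\in\HS_n$ write $f+J_n^*J_nf=(f+J_nf)-(J_nf-J_n^*J_nf)$.  The
  first bracket lies in the graph of $J_n$ and the second is
  orthogonal to it.  Thus $V_n(f+J_n^*J_nf)=2J_nf+(f-J_n^*J_nf)$,
  which proves~\eqref{eq:explicit}.  Consequently,
  $\iota_\infty^*\iota_n=J_n$ is equivalent to $J_n=J_nJ_n^*J_n$,
  i.e., to $J_n$ being a partial isometry.  In that case
  $\id-J_n^*J_n$ is the orthogonal projection onto $\ker J_n$, and so
  equals its square root.  As $\ker J_n$ is contained in the graph,
  \eqref{eq:refl} gives $\iota_nf=J_nf+(\id-J_n^*J_n)f$.
\end{proof}

Some authors also require the projections $P_n$ to converge strongly,
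see e.g.~\cite{B17}.  The parent space of Post and Zimmer has this
property~\cite[Prp.~3.11]{PZ22}, and so does ours.

\begin{proposition}[strong convergence of the projections]
  We have $P_nh\to P_\infty h$ for all $h\in\HS$.
\end{proposition}

\begin{proof}
  If $h\in\HS_k$ with $k\in\N$ and $n>k$, then $h$ is orthogonal to
  $\HS_n\oplus\HS_\infty$, which contains $\iota_n(\HS_n)$
  by~\eqref{eq:explicit}.  Hence $P_nh=0=P_\infty h$.  If
  $h=R_\infty g$ with $g\in\HS_\infty$, then $P_\infty h=h$.  Since
  $V_nJ_n^*h\in\ran P_n$, it follows from~\eqref{eq:refl}
  and~\eqref{eq:que2} that
  \begin{equation*}
    \norm{h-P_nh}\le\norm{h-V_nJ_n^*h}=\norm{V_nh-J_n^*h}
    \le\norm{(\id-J_nJ_n^*)R_\infty g}\le\delta_n\norm g.
  \end{equation*}
  Vectors of these two kinds span a dense subspace of $\HS$, because
  $\ran R_\infty=\dom A_\infty$ is dense in $\HS_\infty$.  As
  $\norm{P_n}\le1$, the claim follows.
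\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{The effect of the factorisation}

\begin{example}[one-dimensional spaces]
  \label{ex:scalar}
  Let $\HS_n=\C$ and $A_n=0$ for $n\in\Nbar$, and let $z_0=-1$, so
  that $R_n=1$.  For $0<\delta_n<1$, the operators
  $J_n=(1-\delta_n)^{1/2}$ satisfy Definition~\ref{def:que} with speed
  $(\delta_n)_n$.  For any choice of isometries, $D_n=P_n-P_\infty$ is
  a difference of two projections of rank one, and hence
  $\norm{D_n}=(1-|\iota_\infty^*\iota_n|^2)^{1/2}$.

  If the isometries factorise $J_n$, then $\norm{D_n}=\delta_n^{1/2}$,
  whatever the parent space.  For the isometries~\eqref{eq:iota},
  formula~\eqref{eq:explicit} gives
  \begin{equation*}
    \norm{D_n}=\frac{1-J_n^2}{1+J_n^2}=\frac{\delta_n}{2-\delta_n}
    \le\delta_n.
  \end{equation*}
\end{example}

\subsection{Graph-like spaces and discrete graphs}

We end with the two examples of~\cite{PZ22} in which the general
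theorem of that paper loses speed.  The QUE-estimates are quoted from
the literature.

\begin{example}[embedded graph-like spaces]
  Let $A_\infty$ be the standard Laplacian on a compact metric graph
  with straight edges in $\R^d$, and let $A_n$ be the Neumann
  Laplacian on its $1/n$-neighbourhood.  QUE-convergence holds with
  speed $\Err(n^{-1/2})$, see~\cite{P06,P12}
  and~\cite[Sec.~4.3]{PZ22}.  The identification operators used there
  have norm larger than $1$.  Theorem~\ref{thm:main} applies to them
  as they are, and gives Weidmann's convergence with speed
  $\Err(n^{-1/2})$.  In~\cite[Rem.~4.8]{PZ22} this speed is recovered
  by arguments specific to the example.
\end{example}

\begin{example}[path graphs converging to the unit interval]
  Let $A_\infty$ be the Neumann Laplacian on $[0,1]$, and let $A_n$ be
  $2\cdot4^n$ times the normalised Laplacian of the path graph with
  $2^n+1$ vertices.  QUE-convergence holds with speed $\Err(2^{-n})$,
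  see~\cite[Sec.~5.3]{PS18} and~\cite[Sec.~4.4]{PZ22}.  Post and
  Zimmer deduce Weidmann's convergence with speed $\Err(2^{-n/2})$,
  and reduce the speed $\Err(2^{-n})$ to a conjectured spline
  estimate~\cite[Cor.~4.10, Rem.~4.14]{PZ22}.  With the
  isometries~\eqref{eq:iota} in place of theirs,
  Theorem~\ref{thm:main} gives the speed $\Err(2^{-n})$ without any
  further estimate.
\end{example}

\end{document}
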